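\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\rank}{rank}

\title{On the Complexity of Optimal Cycles and Persistence in 3-Space:\\ Reductions of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meshes and images in 3-space are common inputs for homology computations, and one would like their low dimension to make these computations faster. Chambers, Parsa and Schreiber reduced a sparse $n\times n$ linear system to finding a bottleneck-optimal homologous cycle in a 3-manifold of size $O(n^2)$ in $\R^3$, and asked for a linear reduction. We give one: any system of size $m$ reduces in $O(m)$ time to such a manifold of size $O(m)$. Moreover, for each of bottleneck-optimal cycles, lex-optimal cycles and persistence diagrams, the case of 3-manifolds in $\R^3$ is linear-time equivalent to the case of arbitrary complexes. The size becomes $O(m\log m)$ inside a triangulated convex domain and $O(m^{3/2})$ inside a cubical grid, and both bounds are optimal for reductions that represent columns by disjoint curves. For a cubical grid with $N$ cells we also compute lex-optimal cycles in $O(N^{2\omega/3})$ time and the whole persistence diagram in $O(N^{(2\omega+1)/3}\log N)=O(N^{1.92})$ time. Lowering either exponent would speed up deterministic sparse linear algebra, in the second case in the amortized sense.
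\end{abstract}

\section{Introduction}

Homology describes the components, tunnels and voids of a shape by means of vector spaces. Applications usually need more than the dimensions of these spaces. To locate a tunnel, one picks a cycle from its homology class that is best according to some measure. To tell a significant tunnel from noise, one follows it through the sub-level sets of a function and records its lifetime in a persistence diagram.

We consider two measures on cycles, both derived from an ordering of the simplices. A \emph{bottleneck-optimal} cycle makes its last simplex as early as possible. A \emph{lex-optimal} cycle also breaks ties by the second to last simplex, and so on. Optimal cycles of both kinds, as well as persistence diagrams, can be found by Gaussian elimination on a boundary matrix. Elimination ignores geometry, although geometry is known to help elsewhere: for a complex of size $N$ in $\R^3$, the Betti numbers and the diagram of a height function take only $O(N\log N)$ time~\cite{DE,Dey}.

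Chambers, Parsa and Schreiber~\cite{CPS} found a limit to this help. They reduce a sparse $n\times n$ linear system, in $O(n^2\log n)$ time, to the bottleneck problem on a 3-manifold of size $O(n^2)$ in $\R^3$. An $O(N^\alpha)$ algorithm for the manifold problem, with $\alpha>1$, would thus solve the system in $O(n^{2\alpha})$ time. This is informative only when $\alpha<\omega/2<1.19$, where $\omega$ is the exponent of matrix multiplication. It gives no information on randomized algorithms, which already solve sparse systems in nearly quadratic time~\cite{Wie}. For this reason they ask for a reduction of linear size.

\subsection{Contributions}

Our main result, Theorem~\ref{t:main}, is such a reduction. It takes linear time, it needs no sparsity assumption, and it also preserves the optimality of solutions. Theorem~\ref{t:pers} is the counterpart for persistence. It recovers the entire pivot pairing of a matrix from one diagram, where~\cite{CPS} recovers the rank. Consequently, for each of the three problems, an $O(N^\alpha)$ algorithm for 3-manifolds in $\R^3$ is an $O(N^\alpha)$ algorithm for all complexes of any fixed dimension. This holds for deterministic and for randomized algorithms.

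Inputs often come with more structure, such as a triangulation of the surrounding space or a voxel grid. We determine the size of the reduction in these settings too. For a matrix of size $m$ the results are as follows.
\begin{center}
\begin{tabular}{lc}
\hline
Ambient complex & Size of the instance\\
\hline
triangulated 3-ball, for sparse square matrices~\cite{CPS} & $O(m^2)$\\
triangulated 3-manifold in $\R^3$ & $\Theta(m)$\\
triangulated convex domain in $\R^3$ & $\Theta(m\log m)$\\
cubical grid & $\Theta(m^{3/2})$\\
\hline
\end{tabular}
\end{center}
The lower bounds in the table (Theorem~\ref{t:lower}) are unconditional. They apply to reductions that represent the columns by disjoint closed curves, as ours and that of~\cite{CPS} do.

The larger size for grids reflects a real algorithmic advantage. On a grid with $N$ cells we compute lex-optimal cycles in $O(N^{2\omega/3})$ time and persistence diagrams in $O(N^{(2\omega+1)/3}\log N)$ time (Theorem~\ref{t:alg}). We know of no earlier subquadratic worst-case bound for the complete diagram of a 3D image. Both exponents are matched by reductions (Corollary~\ref{c:grid}). For the second, we show that a single image can hold about $N^{1/3}$ unrelated rank problems, each of size about $N^{2/3}/\log N$. All our statements on the hardness of running times are relative to sparse linear algebra, for which no superlinear lower bound is known.

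\subsection{Related work}

Lex-optimal cycles were studied by Cohen-Steiner, Lieutier and Vuillamy~\cite{CLV}, who compute them by matrix reduction. Persistence diagrams of general filtrations can be computed in matrix multiplication time~\cite{MMS}.

On the side of hardness, Edelsbrunner and Parsa~\cite{EP} reduce matrix rank to the Betti numbers of a 2-complex of linear size. Ding et al.~\cite{DKPZ} prove a related result for real linear systems, and Kolbe and Mayr~\cite{KM} extend~\cite{EP} to approximate barcodes of finite metric spaces. None of these constructions is confined to $\R^3$. Attali et al.~\cite{Att} prove that homological simplification is NP-hard for pairs of complexes in $\R^3$. The work closest to ours is~\cite{CPS}, and we are not aware of an improvement of its bound. From it we take the idea of storing a matrix in linking numbers and making the column curves light. The new ingredient is the way the link and its surroundings are built.

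Our grid layout uses standard permutation routing~\cite{Lei}, and the volume $m^{3/2}$ for networks in 3-space goes back to Kolmogorov and Barzdin~\cite{KB}. That convex subdivisions can be far better connected than grids is visible in the neighborly cubical polytopes of Joswig and Ziegler~\cite{JZ}, although our construction is more elementary. The matching lower bound rests on a counting theorem of Adiprasito and Benedetti~\cite{AB}.

On the side of algorithms, nested dissection solves linear systems and computes ranks on 3D grids with exponent $2\omega/3$~\cite{LRT,AY}. It chooses its own elimination order, whereas our problems prescribe one. Kerber, Sheehy and Skraba~\cite{KSS} get around this by combining it with the rank queries of Chen and Kerber~\cite{CK}. That approach is output-sensitive, and it pays for rank computations on the whole complex for each reported point. Our algorithm instead shrinks the instance during the search. It uses tree realizations of subspaces, known from coding theory~\cite{Kas}, and adapts the deletion and contraction step of Eppstein's offline spanning tree algorithm~\cite{Epp}.

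\section{Background}

We recall only what is needed to fix conventions; see~\cite{EH} for the rest.

\paragraph{Matrices.}
Coefficients lie in $\F=\Z_p$ for a fixed prime $p$. A matrix is given by the list of its non-zero entries. Its \emph{size} is the number of these entries plus the numbers of rows and columns. We work on a word RAM, and orderings are given as sorted lists. Let $\omega>2$ be any constant such that $n\times n$ matrices over $\F$ can be multiplied in $O(n^\omega)$ time; one may take $\omega=2.372$~\cite{Alm}. Echelon forms take the same time~\cite{IMH}. Hence so do linear systems and intersections, projections and quotients of subspaces of $\F^n$.

\paragraph{Complexes.}
The \emph{size} of a complex is its number of cells. A complex \emph{in $\R^3$} consists of convex polytopes meeting in common faces, with given vertex coordinates. The \emph{grid of side $k$} is $[0,k]^3$ divided into unit cubes. A function on its vertices, also called an \emph{image}, filters the grid by giving each cell the largest value among its vertices. Manifolds are compact and may have boundary.

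\paragraph{Persistence.}
For a filtration $K_0\subseteq K_1\subseteq\cdots$, we call $K_i$ \emph{stage} $i$, and we write $\beta^{i,j}$ for the rank of $H_1(K_i)\to H_1(K_j)$. For $i<j$, the multiplicity of $(i,j)$ in the 1-dimensional persistence diagram is
\begin{equation}\label{e:mult}
(\beta^{i,j-1}-\beta^{i-1,j-1})-(\beta^{i,j}-\beta^{i-1,j}).
\end{equation}

\paragraph{Linking.}
The linking number with an oriented closed curve $\gamma$ is a homomorphism $H_1(\R^3\setminus\gamma)\to\F$. On the boundary of an oriented disk, it equals the signed number of crossings of $\gamma$ with the disk. A \emph{meridian disk} of a solid torus is a cross-section that its core crosses once. The boundaries of equally oriented meridian disks are homologous on the boundary torus.

\section{Optimal cycles and ordered linear algebra}

Let $E$ be an ordered set. For $x\in\F^E$, let $\tp(x)$ be the largest element in the support of $x$, where $\tp(0)=0$ precedes all elements. We write $x<_L x'$ if the supports differ and the largest element of their symmetric difference lies in the support of $x'$. A member of a set of vectors is \emph{bottleneck-optimal} if it minimizes $\tp$, and \emph{lex-optimal} if it is minimal for $<_L$. The second property implies the first. For $p=2$ these are the notions of~\cite{CPS,CLV}.

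\subsection{Problem definitions}

\paragraph{Bottleneck-OHCP and Lex-OHCP.}
The input to these optimal homologous cycle problems is a complex, an ordering of its $d$-cells, and a $d$-cycle $\zeta$. The output is a bottleneck-optimal, respectively lex-optimal, cycle in the class $[\zeta]$.

\paragraph{Optimal solutions.}
Given $A\in\F^{r\times n}$ and $b\in\F^r$, find a bottleneck-optimal, respectively lex-optimal, solution of $Ax=b$, or report that there is no solution.

\paragraph{Pivots.}
Given $A$ with columns $A_1,\dots,A_n$, compute for every $i$ the number
\[
\low(i)=\min\{\tp(y): y\in A_i+\operatorname{span}(A_1,\dots,A_{i-1})\}.
\]
This is the position of the lowest non-zero entry of column $i$ after left-to-right reduction.

\begin{lemma}\label{l:tomatrix}
In any fixed dimension, Bottleneck-OHCP, Lex-OHCP and the computation of persistence diagrams reduce in linear time to bottleneck-optimal solutions, lex-optimal solutions and pivots, respectively.
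\end{lemma}

\begin{proof}
The cycles in $[\zeta]$ are the vectors $z$ that occur in solutions $(c,z)$ of $\partial c+z=\zeta$. Order the coordinates of $c$ before those of $z$. In either measure, a strictly better $z$ then gives a strictly better pair $(c,z)$. So an optimal solution contains an optimal cycle. The persistence pairs of a cell-by-cell filtration are the pairs $(\low(i),i)$ with $\low(i)>0$ of its boundary matrix, and the unpaired cells give the points at infinity~\cite{EH}.
\end{proof}

\subsection{Dependent elements}

Let $Z\subseteq\F^E$ be a subspace. An element $e\in E$ is \emph{dependent} if $e=\tp(z)$ for some $z\in Z$, and \emph{independent} otherwise. An echelon basis of $Z$ exhibits the dependent elements and shows that there are $\dim Z$ of them. To \emph{contract} $e$ is to project $Z$ to $\F^{E\setminus\{e\}}$. To \emph{delete} $e$ is to impose $z_e=0$ and then project.

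\begin{lemma}\label{l:dep}
\begin{enumerate}
\item Deleting a dependent element, or contracting an independent one, does not change the status of any other element.
\item If $Ax=b$ is solvable, its lex-optimal solution is the unique solution supported on the independent elements of $\ker A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e=\tp(z)$ with $z\in Z$, then subtracting a multiple of $z$ clears coordinate $e$ of any vector and leaves all larger coordinates unchanged. This proves the claim on deletion. It also shows that a solution using a dependent element is not lex-optimal. If $e$ is independent, then dropping coordinate $e$ changes the top of no vector of $Z$, which proves the claim on contraction. Finally, the difference of two distinct solutions has a dependent top, so they cannot both be supported on independent elements.
\end{proof}

\subsection{Filtrations and sub-level sets}

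Our reductions produce filtrations. The following standard observation, a form of which is used in~\cite{CPS}, turns them into functions.

\begin{lemma}\label{l:func}
Given a filtration of a simplicial complex in $\R^3$, one can construct in linear time a simplex-wise linear function on its barycentric subdivision, with distinct vertex values, whose diagram gives that of the filtration after rounding down. Given a filtration of the grid of side $k$, one can construct in linear time an image of side $2k$ with the same diagram.
\end{lemma}

\begin{proof}
Give the center of each cell the first stage containing the cell. In the simplicial case, add distinct offsets from $[0,1/2)$. The sub-level set at $i+1/2$ deformation retracts onto the subcomplex spanned by the vertices it contains, and this is the subdivision of stage $i$. In the cubical case the centers are the vertices of the halved grid, and those of value at most $i$ span the subdivision of stage $i$.
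\end{proof}

\section{An efficient algorithm for cubical grids}\label{s:alg}

In this section the input is a subcomplex of a grid with $N$ cells. Let $\partial$ be the relevant boundary matrix and let $D=[\partial\mid\Id]$. We store $\ker D$ in a form that supports the search for dependent elements and that shrinks when elements are removed.

\paragraph{Tree representations.}
Take a rooted tree in which each node has at most two children and the leaves are the elements of $E$. Each node $v$ has a \emph{state} $y_v\in\F^{d_v}$. The state of a leaf $e$ is the scalar $x_e$, and the root has $d_v=0$. Each inner node $v$ has a \emph{constraint} $L_v$, which is a subspace of $Y_v\times\F^{d_v}$, where $Y_v$ is the product of the state spaces of its children. These data \emph{represent} the space of all $x\in\F^E$ that extend to states satisfying every constraint. The \emph{cost} of the representation is $\sum_v(1+d_v)^\omega$.

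\begin{lemma}\label{l:tree}
Given a representation of $Z$, each of the following takes time proportional to its cost.
\begin{enumerate}
\item Find the dependent elements for a given ordering of $E$.
\item Delete and contract given elements, leaving a non-empty set $E'$. The new representation keeps only the nodes $v$ with $a_v\ge1$, where $a_v$ is the number of elements of $E'$ in the subtree of $v$. The new state of $v$ has dimension at most $\min(d_v,a_v)$.
\item Find a non-zero vector of $Z$, if there is one.
\end{enumerate}
\end{lemma}

\begin{proof}
Each procedure performs $O(1)$ operations on subspaces at each node $v$, in dimension $O(1+d_v+\dim Y_v)$. This gives the time bound.

(1) We work from the leaves up. Once an element is known to be dependent we delete it, and once it is known to be independent we contract it. By Lemma~\ref{l:dep}, the remaining elements have their original status in the resulting \emph{current space}. Each maximal finished subtree, with root $v$, is summarized by its set $U_v$ of undecided elements and a subspace $G_v\subseteq\F^{U_v}\times\F^{d_v}$. We maintain that $|U_v|\le d_v$, and that these subspaces and the constraints of the unfinished nodes together define the current space. A leaf $e$ starts with $U_e=\{e\}$ and $G_e=\{(x,x):x\in\F\}$.

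To finish $v$, let $U$ be the union of the undecided sets of its children. Combine their subspaces with $L_v$ and project their states away, obtaining $G\subseteq\F^U\times\F^{d_v}$. Put
\[
Z^-=\{x:(x,0)\in G\},\qquad Z^+=\{x:(x,y)\in G\text{ for some }y\}.
\]
A vector of $Z^-$, extended by zero, lies in the current space. So an element dependent for $Z^-$ is dependent. Every vector of the current space restricts to a vector of $Z^+$. So an element independent for $Z^+$ is independent. Delete and contract these elements in $G$ to obtain $G_v$. The number of undecided elements is now $\dim Z^+-\dim Z^-\le\dim G-\dim Z^-\le d_v$. At the root, none is left.

(2) Delete or contract each given leaf in the constraint of its parent. Then visit the inner nodes other than the root from the bottom up. At $v$, let $S$ be the projection of $L_v$ to $\F^{d_v}$ and let $S_0=\{y:(0,y)\in L_v\}$. Restrict the parent's constraint to $y_v\in S$, and replace $y_v$ in both constraints by its class in $S/S_0$. The represented space is unchanged: since $L_v$ is invariant under adding $S_0$ to $y_v$, whichever representative of the class suits the parent also suits $L_v$.

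The new $L_v$ is the graph of a linear map from a subspace of $Y_v$ \emph{onto} the new state space. Hence the new dimension is at most $\dim Y_v$, and by induction at most $a_v$. Nodes with $a_v=0$ have trivial states and can be discarded.

(3) Apply (2) without removing anything. Now all states are determined linearly by $x$, and any state of a node can be extended to its subtree by solving one linear system per node. If $Z\ne0$, some $L_v$ contains a pair $(y,0)$ with $y\ne0$: take a non-zero vector of $Z$ and the parent of a highest node with non-zero state. Find such a pair, extend $y$ downwards, and set all other states to zero. The resulting $x$ lies in $Z$, and it is non-zero because $y$ is.
\end{proof}

\paragraph{Representing $\ker D$.}
Assign each column of $D$ to the coordinate-wise smallest vertex of its cell. Split the vertex set of the grid recursively into boxes, always halving a longest side. Below a single vertex, arrange its $O(1)$ columns in a binary tree. Discard nodes with no columns. Let $n_v$ be the number of vertices in the box of node $v$. There are at most $2^\ell$ nodes of depth $\ell$, each with $n_v=O(N/2^\ell)$. Therefore
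\begin{equation}\label{e:sum}
\sum_v n_v^{\alpha}=O(N^\alpha)\qquad\text{for each fixed }\alpha>1.
\end{equation}

A row is \emph{open} at an inner node $v$ if it has non-zero entries both in columns below $v$ and in other columns. It \emph{closes} at the lowest inner node that has all these columns below it. The cell of an open row is within constant distance of the boundary of the box, so $O(n_v^{2/3})$ rows are open at $v$. The state of $v$ lists the partial sums $\sum_{e\text{ below }v}D_{je}x_e$ of the open rows $j$. The constraint $L_v$ says that the contributions of the children add up to this partial sum for each open row, and to zero for each row that closes at $v$. This represents $\ker D$ with $d_v=O(n_v^{2/3})$. By~\eqref{e:sum}, the cost and the construction time are $O(N^{2\omega/3})$.

\paragraph{Algorithm for the pivots.}
Let $c_1,\dots,c_n$ and $e_1,\dots,e_r$ denote the columns of $\partial$ and of $\Id$, in filtration order. An \emph{$(i,j)$-witness} is a vector that is non-zero at $c_i$ and vanishes at all $c_{i'}$ with $i'>i$ and all $e_{j'}$ with $j'>j$. We run a binary search for all values $\low(i)$ at once.

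A \emph{task} consists of an integer interval $[j_0,j_1]$, the set $C=\{c_i:j_0\le\low(i)\le j_1\}$, and a representation of a space $Z'$ on the elements $C\cup\{e_j:j_0<j\le j_1\}$. It must satisfy, for all $c_i\in C$ and $j\in[j_0,j_1]$,
\begin{equation}\label{e:inv}
\low(i)\le j\iff Z'\text{ contains an $(i,j)$-witness}.
\end{equation}
The first task has interval $[0,r]$ and $Z'=\ker D$, and~\eqref{e:inv} is then the definition of $\low$. We apply Lemma~\ref{l:tree}(2) to it once, removing nothing.

A task is finished if $C$ is empty or $j_0=j_1$. Otherwise let $g=\lfloor(j_0+j_1)/2\rfloor$. Order the elements by listing the $e_j$ with $j\le g$, then $C$ by index, then the other $e_j$. Let $C^-$ be the set of dependent elements of $C$, and let $C^+=C\setminus C^-$. By~\eqref{e:inv}, $C^-$ consists of the $c_i\in C$ with $\low(i)\le g$. We create two tasks.
\begin{itemize}
\item For $[j_0,g]$ and $C^-$, delete the $e_j$ with $j>g$ and contract $C^+$.
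\item For $[g+1,j_1]$ and $C^+$, delete $C^-$ and contract the $e_j$ with $j\le g+1$.
\end{itemize}

\paragraph{Correctness.}
It suffices to check that the invariant passes to the new tasks.

\begin{lemma}\label{l:split}
Both new tasks satisfy~\eqref{e:inv}.
\end{lemma}

\begin{proof}
Let $c_i\in C^-$ and $j_0\le j\le g$. An $(i,j)$-witness in $Z'$ vanishes on the deleted elements, so it projects to a witness in the first task. Conversely, lift a witness of the first task to a vector $z\in Z'$ that vanishes on the deleted elements. In the ordering above, $\tp(z)$ lies in $C$ and is dependent, so it lies in $C^-$. It must then be $c_i$, and $z$ is an $(i,j)$-witness.

Now let $c_i\in C^+$ and $g+1\le j\le j_1$. A witness of the second task lifts to a vector of $Z'$ that vanishes on $C^-$. This is an $(i,j)$-witness, since all contracted elements have index at most $j$. Conversely, take an $(i,j)$-witness in $Z'$. Clear its non-zero coordinates $c_{i'}\in C^-$, from the largest down, by subtracting multiples of $(i',g)$-witnesses. Each such $i'$ is smaller than $i$, so the vector remains an $(i,j)$-witness. It now projects to a witness in the second task.
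\end{proof}

\begin{theorem}\label{t:alg}
For a subcomplex of a grid with $N$ cells, Lex-OHCP and Bottleneck-OHCP can be solved deterministically in $O(N^{2\omega/3})$ time. The persistence diagrams of any filtration of it can be computed deterministically in $O(N^{(2\omega+1)/3}\log N)$ time. With $\omega=2.372$ these bounds are $O(N^{1.59})$ and $O(N^{1.92})$.
\end{theorem}

\begin{proof}
For the first claim we need the lex-optimal solution of $Dx=\zeta$, as in Lemma~\ref{l:tomatrix}. Extend the representation to $\ker[D\mid\zeta]$ as follows. Attach the new leaf and the old root to a new root. Pass the new variable $x_\zeta$ down the tree in one extra coordinate of each inner state, and add $\zeta_jx_\zeta$ to the equation of row $j$ where it closes. The cost remains $O(N^{2\omega/3})$. Put $\zeta$ last in the ordering, find the dependent elements, and delete all of them except $\zeta$. By Lemma~\ref{l:dep}(2), what remains is the line spanned by $(x,-1)$, with $x$ lex-optimal. Lemma~\ref{l:tree}(3) finds it.

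For the second claim we run the pivot algorithm. By Lemma~\ref{l:tree}, a task takes time proportional to the cost of its representation. Each of its nodes has $a_v\ge1$, $d_v\le a_v$ and $d_v=O(n_v^{2/3})$, so
\[
(1+d_v)^\omega=O\bigl(a_v\,n_v^{2(\omega-1)/3}\bigr).
\]
The tasks on one level of the search have disjoint sets of elements. For fixed $v$, their numbers $a_v$ thus add up to $O(n_v)$. By~\eqref{e:sum}, a level takes $O(\sum_v n_v^{(2\omega+1)/3})=O(N^{(2\omega+1)/3})$ time. There are $O(\log N)$ levels.
\end{proof}

\section{Reductions}\label{s:red}

Let $A\in\F^{r\times n}$ have size $m$. A \emph{realization} of $A$ in a complex $T$ consists of subcomplexes $M_0\subseteq\dots\subseteq M_r$ of $T$ and pairwise disjoint oriented simple closed curves $\kappa_1,\dots,\kappa_t,\lambda_1,\dots,\lambda_n$ in the 1-skeleton of $M_0$, such that for all $x\in\F^n$ and $0\le j\le r$,
\begin{equation}\label{e:real}
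\sum_i x_i[\lambda_i]\in\operatorname{span}([\kappa_1],\dots,[\kappa_t])\text{ in }H_1(M_j)
\iff \tp(Ax)\le j.
\end{equation}
We first construct small realizations, then derive the hardness results, and finally show that smaller realizations do not exist.

\subsection{Disks, rings and ribbons}

We begin with the usual conversion of a linear circuit into equations, so that gadgets of constant size will suffice.

\begin{lemma}\label{l:normal}
In $O(m)$ time one can compute an $(r+t)\times(t+n)$ matrix $B$ with entries $0$ and $1$, with $t=O(m)$ and at most three ones in each row and column, that has the following property. For each $x\in\F^n$ there is exactly one $u\in\F^t$ for which the last $t$ coordinates of $B(u,x)$ vanish, and for this $u$ the first $r$ coordinates are $Ax$.
\end{lemma}

\begin{proof}
The obvious straight-line program evaluates $Ax$ with $O(m)$ additions, since $p$ is fixed. Count the delivery of an output as a use of a variable. If a variable $v_0$ is used $d$ times, introduce $v_\ell:=-v_{\ell-1}$ for $1\le\ell\le2d$, and let the $\ell$-th use read $v_{2\ell}$. Then replace each addition $v+w$ by an instruction $u:=-v-w$ followed by a negation. The program now has $t=O(m)$ instructions, the operands of an instruction are distinct, and every variable is used at most twice.

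Each instruction gives one of the last $t$ rows, namely $u+v$ or $u+v+w$. Row $j\le r$ has a single one at the variable holding $(Ax)_j$, or is zero if row $j$ of $A$ is zero. A variable occurs in at most one definition and two uses.
\end{proof}

The columns of $B$ will become disks and the rows will become solid tori, called \emph{rings}. The next lemma is the linking argument of~\cite{CPS}, stated so that the ambient manifold need not be a ball.

\begin{lemma}\label{l:link}
Let $T\subset\R^3$ be a polyhedral 3-manifold. Let $\Delta_i\subset T$ be disjoint oriented disks, and let $R_j$ be disjoint rings with oriented cores in the interior of $T$, all polyhedral. Suppose that $\Delta_i\cap R_j$ is empty if $B_{ji}=0$, and is a positively crossed meridian disk of $R_j$ in the interior of $\Delta_i$ if $B_{ji}=1$. For a set $J$ of rows, let $T_J$ be $T$ without the interiors of the $R_j$, $j\in J$. Then $\sum_i v_i\,\partial\Delta_i$ bounds in $T_J$ if and only if $(Bv)_j=0$ for all $j\in J$.
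\end{lemma}

\begin{proof}
The linking number of this cycle with the core of $R_j$ is $(Bv)_j$, so the condition is necessary. For $j\in J$, let $\mu_j\in H_1(T_J)$ be the class of the boundary of a positively crossed meridian disk of $R_j$. The punctured disk $\Delta_i\cap T_J$ shows that $[\partial\Delta_i]=\sum_{j\in J}B_{ji}\mu_j$. The class of the cycle is therefore $\sum_{j\in J}(Bv)_j\mu_j$, so the condition is sufficient.
\end{proof}

\paragraph{Gadgets.}
Let $\nu=\max(r+t,t+n)$. We will choose an integer height $h$ and at least $\nu$ triples of \emph{sites} in the plane, each of the form $(x,y),(x+12,y),(x+24,y)$. A site $(x,y)$ has a \emph{lower port} $[x,x+3]\times\{y\}\times\{0\}$, an \emph{upper port} $[x,x+3]\times\{y\}\times\{h\}$, and a \emph{finger} $[x,x+3]\times\{y\}\times[h,h+3]$. The $i$-th triple carries a \emph{palm} for column $i$ and a ring for row $i$, if these exist. We describe them for the triple starting at $(0,0)$; the others are translates.

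The palm is the rectangle $[0,27]\times\{0\}\times[-1,0]$. Its top edge contains the three lower ports. The ring is $\gamma+[0,1]^3$, where $\gamma$ is the comb-shaped closed polygon at height $h+1$ with successive corners
\begin{gather*}
(1,-4),\ (1,1),\ (7,1),\ (7,-2),\ (13,-2),\ (13,1),\\
(19,1),\ (19,-2),\ (25,-2),\ (25,1),\ (31,1),\ (31,-4).
\end{gather*}
This is a solid torus made of unit cubes. It passes through the plane $y=0$ in the direction of increasing $y$ at $x\in[1,2],[13,14],[25,26]$, that is, through the central squares of the three fingers. It returns at $x\in[7,8],[19,20],[31,32]$, away from the fingers.

\paragraph{Ribbons.}
Give each entry $B_{ji}=1$ its own lower port in triple $i$ and its own upper port in triple $j$. Extend this partial matching to a permutation $\pi$ of the sites. A \emph{ribbon} for site $q$ is an embedding of $[0,3]\times[0,1]$ in $\R^2\times[0,h]$ that maps the bottom edge to the lower port of $q$ and the top edge to the upper port of $\pi(q)$, both in the direction of increasing $x$. Apart from these two edges it must avoid all palms and fingers.

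Suppose that we have pairwise disjoint ribbons. Let $\Delta_i$ be the union of palm $i$ with the ribbons and fingers of the ones in column $i$. These are disjoint disks. Orient palms and fingers by the coordinates $(x,z)$ and ribbons by their two parameters. The orientations agree along the ports, because ribbons preserve the direction of $x$. The core of a ring crosses its three fingers in the same direction, so we can orient it to make all crossings positive. Thus Lemma~\ref{l:link} applies in any 3-manifold $T$ that contains the disks and has the rings in its interior.

Let $\kappa_1,\dots,\kappa_t,\lambda_1,\dots,\lambda_n$ be the boundaries of the disks, and let $M_j=T_{\{j+1,\dots,r+t\}}$. By Lemma~\ref{l:link}, the left side of~\eqref{e:real} holds exactly when some $u$ makes all coordinates of $B(u,x)$ beyond the $j$-th vanish. By Lemma~\ref{l:normal}, this means $\tp(Ax)\le j$. So we have a realization, provided the disks and rings are subcomplexes of $T$. Each $M_j$ is a 3-manifold. It remains to route the ribbons and to build $T$.

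\begin{proposition}\label{p:real}
Every matrix of size $m$ has a realization, in which $M_0$ is a 3-manifold, in each of the following complexes $T$:
\begin{enumerate}
\item[(a)] a triangulated handlebody in $\R^3$ of size $O(m)$ and bounded vertex degree;
\item[(b)] a triangulated rectangular box in $\R^3$ of size $O(m\log m)$;
\item[(c)] a grid of size $O(m^{3/2})$.
\end{enumerate}
The construction time obeys the same bound as the size, and all vertex coordinates are integers of absolute value $O(m)$.
\end{proposition}

\begin{proof}
In (a) and (b), the sites are $(12q,0)$ for $0\le q<3\nu$. Let $Q=[0,36\nu]\times[-6,6]$. The slabs $Q\times[-1,0]$ and $Q\times[h,h+3]$ are divided into $O(m)$ unit cubes. They contain the palms and the fingers, and the rings lie in the interior of the upper slab. The ribbon of $q$ will be $P_q+([0,3]\times\{(0,0)\})$ for a polygonal path $P_q$. It is embedded because $P_q$ will project injectively to the $yz$-plane. We build a complex of convex cells with at most eight vertices each. A barycentric subdivision and a scaling by a constant then give the required triangulation.

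\smallskip
(a) Let $h=3$, and let $P_q$ have the vertices
\[
(12q,0,0),\quad(12q,2q,1),\quad(12\pi(q),2q,2),\quad(12\pi(q),0,3).
\]
Thicken it to the tube $P_q+([0,3]\times[0,1]\times\{0\})$. Different tubes have disjoint $x$-ranges at heights in $[0,1]$ and $[2,3]$, and disjoint $y$-ranges at heights in $[1,2]$. So the tubes are disjoint balls, and each meets each slab in one rectangle. The union $T$ of the slabs and tubes is therefore a handlebody. Divide each tube into nine parallelepipeds whose horizontal faces are unit squares. This fits the cubes of the slabs and makes the ribbon a subcomplex. There are $O(m)$ cells, and each vertex lies in $O(1)$ of them.

\smallskip
(b) We let the ribbons carry out a radix sort on the walls of a stack of boxes. Let $h=\lceil\log_2(3\nu)\rceil$ and $T=Q\times[-1,h+3]$. Start with the list $0,\dots,3\nu-1$. In round $s=1,\dots,h$, sort its items $q$ stably by the $s$-th least significant bit of $\pi(q)$. Let $\pi_s(q)$ be the position of $q$ after $s$ rounds, counted from zero. Then $\pi_0(q)=q$ and $\pi_h=\pi$. Put $y_s(q)=-6$ if the bit of $q$ in round $s$ is $0$, and $y_s(q)=6$ if it is $1$. Also put $y_0(q)=y_{h+1}(q)=0$. For $s=0,\dots,h$ in turn, the path $P_q$ visits the two possibly equal points
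\[
(12\pi_s(q),\,y_s(q),\,s)\quad\text{and}\quad(12\pi_s(q),\,y_{s+1}(q),\,s).
\]

At an integer height, different ribbons have disjoint $x$-ranges. Strictly between heights $s-1$ and $s$, every ribbon lies on one of the walls $y=\pm6$. Two ribbons on the same wall have the same bit, so they keep their order in round $s$. The $x$-coordinates of their paths differ by at least $12$, with the same sign, at both ends of the layer, and hence throughout it. Thus the ribbons are disjoint.

No ribbon enters the interior of a layer $Q\times[s-1,s]$. Divide the top, the bottom and the two short walls of the layer into unit squares. The sides of the ribbons cut each long wall into trapezoids, possibly degenerate. Triangulate each trapezoid using all integer points of its horizontal sides. The boundary of the layer now has $O(m)$ cells. Since the layer is convex, we can fill it with the cones from its center over these cells. The $h$ layers have $O(m\log m)$ cells in total.

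\smallskip
(c) The sites are $(12a,12c)$ for $0\le a,c<K$, where $K=O(\sqrt m)$ is a multiple of $3$ with $K^2\ge3\nu$. First write $\pi$ as a product of three permutations that preserve the rows, the columns, and again the rows of this array. To do so, form the $K$-regular bipartite multigraph with an edge from the row of $q$ to the row of $\pi(q)$ for each site $q$. It has a proper edge coloring with $K$ colors, which can be found in $O(K^2\log K)$ time~\cite{Alon}. Move each $q$ to the column named by its color, then to its target row, and then to its target.

Regard each lower port as a token that slides in the plane, parallel to one axis in each step, while rising by $3$ per step. A token sliding from $(x,y)$ to $(x',y')$, starting at height $z$, traces the following surface. Between heights $z$ and $z+1$ it is the vertical rectangle over the old position, and between $z+2$ and $z+3$ the one over the new position. If $y=y'$, the two are joined by
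\[
[\min(x,x'),\max(x,x')+3]\times\{y\}\times[z+1,z+2].
\]
Otherwise $x=x'$, and they are joined by the horizontal rectangle between the two positions at height $z+1$, followed by $[x,x+3]\times\{y'\}\times[z+1,z+2]$. In both cases we get a strip of unit squares that preserves the direction of $x$. If different tokens sweep disjoint subsets of the plane in every step, these strips form disjoint ribbons.

To permute the tokens on a row or column, use two parallel lanes at offsets $4$ and $8$. One after another, each token moves to the first lane, slides along it to its target coordinate, and parks in the second lane. Then all tokens return to the original line together. Tokens have length $3$ and lines are $12$ apart, so the swept sets are disjoint even when all parallel lines are handled at once. Each of the three permutations takes $3K+1$ steps. Thus $h=O(K)$, and after a translation everything lies in the interior of a grid of side $O(K)$.
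\end{proof}

\subsection{Optimal cycles and persistence diagrams}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $[A\mid b]$ have size $m$. Deciding whether $Ax=b$ is solvable, and finding a bottleneck-optimal solution if it is, reduces in $O(m)$ time to one instance of 1-dimensional Bottleneck-OHCP on a triangulated 3-manifold of size $O(m)$ in $\R^3$. The input cycle is a simple closed curve. The same holds for lex-optimal solutions and Lex-OHCP.

With time and size $O(m\log m)$, the manifold can be given as a subcomplex of a triangulated box. With time and size $O(m^{3/2})$, it can be given as a subcomplex of a grid.
\end{theorem}

\begin{proof}
Realize $[A\mid b]$ by Proposition~\ref{p:real}. The manifold is $M_0$ and the input cycle is $\zeta=\lambda_{n+1}$. Order the edges by listing those of the curves $\kappa_\ell$, then those of $\lambda_1,\dots,\lambda_n$ in this order, and then all others. Call a cycle \emph{light} if it has no edge in the last group. In both measures, a light cycle is strictly better than any cycle that is not light.

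Since the curves are disjoint and simple, the light cycles are the sums $\sum_\ell u_\ell\kappa_\ell+\sum_{i\le n}x_i\lambda_i$. Apply~\eqref{e:real} with $j=0$ to the vector $(x,-1)$. It shows that $x$ occurs in a light cycle of the class $[\zeta]$ if and only if $Ax=b$. Hence, if an optimal cycle is not light, the system has no solution. If it is light, we read off a solution $x$ in linear time. This solution is optimal, because a strictly better one would give a strictly better light cycle in $[\zeta]$.
\end{proof}

\begin{theorem}\label{t:pers}
Computing all pivots of a matrix $A$ of size $m$ reduces in $O(m)$ time to computing the 1-dimensional persistence diagram of a simplex-wise linear function on a triangulated handlebody of size $O(m)$ in $\R^3$. Computing $\rank A$ reduces to a single persistent Betti number of this function. The same holds for a function on a triangulated box with time and size $O(m\log m)$, and for an image with time and size $O(m^{3/2})$.
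\end{theorem}

\begin{proof}
Realize $A$ by Proposition~\ref{p:real}. Stage $0$ is the union of the $\kappa_\ell$, and stage $i$ adds $\lambda_i$ for $1\le i\le n$. Stage $n+1+j$ is $M_j$ for $0\le j\le r$, and the last stage is $T$. By Lemma~\ref{l:func}, it suffices to consider this filtration.

Let $\rho(j,i)$ be the rank of the submatrix of $A$ with rows $j+1,\dots,r$ and columns $1,\dots,i$. Let $t_j$ be the dimension of the span of the $[\kappa_\ell]$ in $H_1(M_j)$. By~\eqref{e:real},
\[
\beta^{i,\,n+1+j}=t_j+\rho(j,i)\qquad(0\le i\le n,\ 0\le j\le r).
\]
The difference $\rho(j,i)-\rho(j,i-1)$ is $1$ if $\low(i)>j$ and $0$ otherwise. So by~\eqref{e:mult}, for $1\le i\le n$ and $1\le j\le r$, the point $(i,n+1+j)$ is in the diagram exactly when $\low(i)=j$. Columns with no such point have $\low(i)=0$. Finally, $B(u,0)=0$ forces $u=0$, so $t_0=t$ by Lemma~\ref{l:link}. Hence $\rank A=\beta^{n,n+1}-t$.
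\end{proof}

Combining the two theorems with Lemma~\ref{l:tomatrix} gives the equivalence announced in the introduction.

\begin{corollary}\label{c:equiv}
For each of Bottleneck-OHCP, Lex-OHCP and the computation of persistence diagrams, the problem for arbitrary complexes of any fixed dimension reduces in linear time to its 1-dimensional case for 3-manifolds in $\R^3$. At the price of a logarithmic factor, the manifold can be taken to lie in a given triangulated box, and for persistence to be the box itself.
\end{corollary}

Passing to the 2-skeleton gives the same results for 2-complexes in $\R^3$. Unlike a quadratic reduction, these results also constrain randomized algorithms. Wiedemann's method~\cite{Wie}, with a binary search over the number of columns allowed, finds a bottleneck-optimal solution in $m^{2+o(1)}$ time with high probability. So unless sparse linear systems can be solved with an exponent below $2$, the randomized exponent of Bottleneck-OHCP in $\R^3$ is exactly $2$.

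\subsection{Many matrices in one image}

For grids, Theorem~\ref{t:main} matches the first bound of Theorem~\ref{t:alg}, but Theorem~\ref{t:pers} falls short of the second by a factor of about $N^{1/3}$. We recover this factor by using the same ribbons for many matrices.

\begin{theorem}\label{t:batch}
Let $A^1,\dots,A^k$ be matrices of size at most $m$, where $m\log m\le k^2$. Computing all their ranks reduces in $O(k^3)$ time to computing the 1-dimensional persistence diagram of one image of side $O(k)$.
\end{theorem}

\begin{proof}
Replace each $A^\tau$ by the matrix of Lemma~\ref{l:normal}, which has the same nullity. Pad these with zeros to $\nu\times\nu$ matrices $B^\tau$ with $\nu=O(m)$. It suffices to find the nullity of each $B^\tau$.

\emph{A common system.} Take a Bene\v{s} network with at least $3\nu$ inputs and as many outputs~\cite{Lei}. This is a layered graph of size $O(\nu\log\nu)$ in which any matching of inputs to outputs can be joined by vertex-disjoint paths through the layers, computable in $O(\nu\log\nu)$ time. Reserve three inputs for each column index and three outputs for each row index. Introduce variables $x_1,\dots,x_\nu$ and a variable $y_v$ for each vertex. Let $W$ be the matrix of the following equations:
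\begin{itemize}
\item $y_v=x_i$ for each input $v$ reserved for column $i$;
\item $y_v=y_{v'}$ for each edge $vv'$;
\item $y_v=0$ for each vertex $v$;
\item $y_v+y_{v'}+y_{v''}=0$ for the three outputs of each row.
\end{itemize}
Its size is $O(k^2)$. For a given $\tau$, choose disjoint paths, one from an input of column $i$ to an output of row $j$ for each entry $B^\tau_{ji}=1$. \emph{Select} the input and edge equations of these paths, the equations $y_v=0$ of the vertices on no path, and all equations of the last kind. The solution space of the selected equations is isomorphic to $\ker B^\tau$. Let $S_\tau$ be the set of rows of $W$ that are not selected.

\emph{Switches.} Apply the construction of Proposition~\ref{p:real}(c) to $W$. For each row $j$ of $W$, we modify the ring $R_j$, using the coordinates of its gadget. Raise the side of $\gamma$ from $(31,-4)$ to $(1,-4)$ to height $h+6k+6$, and reconnect it by two vertical segments. For each $\tau$ with $j\in S_\tau$, put $z=h+6\tau$ and add the disk
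\[
\Delta_{j\tau}=[28,33]\times[-5,-2]\times\{z\}.
\]
Also add the ring $R_{j\tau}=\gamma'+[0,1]^3$, where $\gamma'$ is the boundary of the rectangle $[25,29]\times\{-4\}\times[z-2,z+1]$. The rings remain pairwise disjoint, and so do the disks. The only new intersections are two unit squares in the interior of each $\Delta_{j\tau}$. One is with $R_j$, over $[31,32]\times[-4,-3]$, and the other is with $R_{j\tau}$, over $[29,30]\times[-4,-3]$. Orient the new disks and cores so that both crossings are positive. Everything still fits inside a grid $T$ of side $O(k)$.

In the system of Lemma~\ref{l:link}, the disk $\Delta_{j\tau}$ is a new variable $s_{j\tau}$, and $R_{j\tau}$ is the equation $s_{j\tau}=0$. The auxiliary rings from Lemma~\ref{l:normal} determine the auxiliary variables. With these eliminated, $R_j$ is the equation $(W(x,y))_j+\sum_\tau s_{j\tau}=0$.

\emph{The filtration.} The boundaries of the old disks form stage $0$. The curves $\partial\Delta_{j\tau}$ enter at stage $\tau$. Stage $k+1$ is $T$ without the interiors of all rings. The rings $R_{j\tau}$ enter at stage $2k+2-\tau$, and the old rings at stage $2k+2$.

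Lemma~\ref{l:link} describes the kernel of the map on $H_1$ from stage $\tau$ to stage $2k+2-\tau$. The available new variables are the $s_{j\tau'}$ with $\tau'\le\tau$. The equations in force are those of the old rings, and $s_{j\tau'}=0$ for $\tau'<\tau$. So for $j\in S_\tau$ the equation of $R_j$ merely determines $s_{j\tau}$, and for $j\notin S_\tau$ it reads $(W(x,y))_j=0$. The kernel is therefore isomorphic to $\ker B^\tau$. Its dimension is the number of curves in stage $\tau$ minus $\beta^{\tau,2k+2-\tau}$.

Lemma~\ref{l:func} turns the filtration into an image. All $\beta^{i,j}$ follow from its diagram by prefix sums in a table of size $O(k^2)$.
\end{proof}

\begin{corollary}\label{c:grid}
Let $\alpha\ge1$, and let $N$ denote the size of the grid.
\begin{enumerate}
\item An $O(N^\alpha)$ algorithm for Bottleneck-OHCP or Lex-OHCP on subcomplexes of grids solves linear systems of size $m$ in $O(m^{3\alpha/2})$ time.
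\item An $O(N^\alpha)$ algorithm for persistence diagrams of images computes the ranks of $\lceil\sqrt{m\log m}\,\rceil$ arbitrary matrices of size $m$ in $O((m\log m)^{(3\alpha-1)/2})$ time per matrix.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{t:main}. For the second, apply Theorem~\ref{t:batch} with $k=\lceil\sqrt{m\log m}\,\rceil$ and divide the time $O(k^{3\alpha})$ by $k$.
\end{proof}

At the exponents of Theorem~\ref{t:alg}, both bounds have exponent exactly $\omega$. As far as we know, no deterministic algorithm for sparse systems or sparse rank has a smaller exponent, even when amortized over many matrices. A randomized algorithm with $\alpha<4/3$ in the first case, or $\alpha<5/3$ in the second, would in the same way improve on Wiedemann's exponent $2$.

\subsection{Optimality of the sizes}

A realization contains $n$ disjoint curves, so the linear bound in Proposition~\ref{p:real}(a) is optimal for sparse square matrices. The other two bounds are optimal as well. The proof uses~\eqref{e:real} only for $j=0$, a condition that the construction of~\cite{CPS} also meets, with $t=0$.

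\begin{theorem}\label{t:lower}
For every sufficiently large $s$ there are
\begin{enumerate}
\item a matrix of size $O(s)$ such that every triangulation of a convex 3-polytope in $\R^3$ that contains a realization of it has size $\Omega(s\log s)$;
\item a matrix of size $O(s)$ such that every grid that contains a realization of it has size $\Omega(s^{3/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Consider the matrices $[\Id\mid P]$, where $P$ is a $3\times3$ array of $s\times s$ permutation matrices. They have $6s$ columns and $(s!)^9$ distinct kernels. Suppose that each is realized in a convex triangulation of size at most $N$. Adiprasito and Benedetti~\cite{AB} prove that geometric triangulations of convex balls in $\R^d$ with $F$ facets have fewer than $2^{d^2(d+1)!\,F}$ combinatorial types. So only $2^{O(N)}$ types occur. By~\eqref{e:real}, the kernel is determined by the type, by the three subcomplexes $M_0$, $\bigcup\kappa_\ell$ and $\bigcup\lambda_i$, and by the numbering and orientations of the $6s$ components of the last one. Hence
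\[
(s!)^9\le2^{O(N)}\cdot2^{3N}\cdot(6s)!\,2^{6s}\le2^{O(N)}\,12^{6s}\,(s!)^6,
\]
which gives $N=\Omega(s\log s)$.

(2) There are constants $d$ and $\delta>0$ with the following property (see, e.g.,~\cite{SS}). For large $s$, some bipartite multigraph has $2s$ left vertices of degree $d$ and $s$ right vertices, and each non-empty set $X$ of at most $\delta s$ left vertices has more than $d|X|/2$ neighbors. Some neighbor then receives exactly one edge from $X$. Let $A$ be the $s\times2s$ adjacency matrix. Its kernel $Z$ has dimension at least $s$, and every non-zero vector of $Z$ has more than $\delta s$ non-zero coordinates.

Suppose that $A$ is realized in the grid of side $k$. Using a basis of $Z$, choose 2-chains $c(x)$ in $M_0$, linear in $x\in Z$, with
\[
\partial c(x)=\sum_i x_i\lambda_i+\sum_\ell u_\ell(x)\kappa_\ell.
\]
Sort the $\lambda_i$ by the height of their lowest vertex, and place a horizontal plane at this height for every $\lfloor\delta s\rfloor$-th curve. The union $\Pi$ of these $O(1)$ planes contains $O(k^2)$ cells. Each component $S$ of $\R^3\setminus\Pi$ contains at most $\delta s$ of the $\lambda_i$. Assign each square of the grid to a component whose closure contains it, and split $c(x)=\sum_S c_S(x)$ accordingly.

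Impose the following linear conditions on $x\in Z$. Every curve that meets $\Pi$ has coefficient zero in $\partial c(x)$, and every $\partial c_S(x)$ vanishes on the edges in $\Pi$. The curves are vertex-disjoint, so there are $O(k^2)$ conditions. Let $x$ satisfy them. An edge not in $\Pi$ has its interior in one component, and all squares containing it are assigned to that component. Thus $\partial c_S(x)$ is exactly the part of $\partial c(x)$ formed by the curves inside $S$. By~\eqref{e:real}, the restriction of $x$ to these curves lies in $Z$. It has at most $\delta s$ non-zero coordinates, so it vanishes. This holds for all $S$, and therefore $x=0$. There must then be at least $\dim Z\ge s$ conditions, so $k=\Omega(\sqrt s)$.
\end{proof}

\end{document}
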